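# Isospectral contact three-manifolds with different Reeb periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two closed contact sub-Riemannian 3-manifolds, each with two components, whose sub-Laplacians are isospectral but whose Reeb flows have different periods. Their closed geodesics also have different lengths. The construction gives two results on connected manifolds. The wave trace can be smooth at the lengths of infinitely many geodesics spiraling around a nondegenerate Reeb orbit. With an Aharonov–Bohm flux $\pi$, the spectrum does not determine the Reeb periods. We do not settle whether the spectrum determines the periods on connected manifolds without flux.

## §1. Introduction

Let $M$ be a closed 3-manifold with an oriented contact distribution $D$ and a metric $g$ on $D$. There is a unique 1-form $\alpha$ such that $\ker\alpha=D$ and $d\alpha|_D$ is the area form of $g$. Its Reeb field $R$ is defined by $\alpha(R)=1$ and $d\alpha(R,\cdot)=0$. The sub-Laplacian $\Delta$ is the nonnegative self-adjoint operator on $L^2(M,|\alpha\wedge d\alpha|)$ with quadratic form
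$$\int_M|\nabla_Du|^2\,|\alpha\wedge d\alpha| .$$
It has discrete spectrum $\{\lambda_j\}$. We write $\mathcal P(M)$ for the set of periods of closed Reeb orbits and $\mathcal L(M)$ for the set of lengths of closed geodesics. Both sets include iterates.

Melrose [M] extended the Poisson relation to this setting (see also [C2]). He showed that the wave trace
$$W_M(t)=\sum_j\cos(t\sqrt{\lambda_j})$$
satisfies
$$\operatorname{sing\,supp}W_M\subset\overline{\{0\}\cup\pm\mathcal L(M)}.\tag{1}$$

Colin de Verdière, Hillairet and Trélat found that the high eigenfunctions of $\Delta$ are governed by the Reeb flow [CHT2], and they conjectured in [CHT1] that the Reeb periods are spectral invariants. Colin de Verdière [C1] then proved that a nondegenerate Reeb orbit of period $T_0$ is a limit of spiraling closed geodesics with lengths $\ell_k\sim2\sqrt{\pi kT_0}$. This suggests reading $T_0$ from the singularities of $W_M$. In [C3, §14] he states the conjecture for generic metrics. For the K-contact case see Bellini [B].

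This paper shows that the Reeb periods are not spectral invariants of all closed contact 3-manifolds. The examples are quotients of the Heisenberg group. Spectra of such quotients were computed by Folland [F] for nilmanifolds, and by Suzuki [S] and Suzuki–Takeuchi [ST] for their finite quotients. We derive the multiplicities that we need directly, and claim no novelty for that computation. The new point is an identity between the spectra of four of these quotients. Linear relations among spectra were used by Doyle and Rossetti [DR, §6] to construct disconnected isospectral flat 2-orbifolds.

Let $\mathbb N=\{1,2,\dots\}$.

**Theorem.** *There are closed connected contact sub-Riemannian 3-manifolds $N_3,N_6,Q_3,Q_6$, all locally isometric to the Heisenberg group, with the following properties.*

*(a) The manifolds $M=N_6\sqcup Q_3$ and $M'=N_3\sqcup Q_6$ have the same spectrum, with multiplicities, but*
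$$\mathcal P(M)=2\mathbb N\cup3\mathbb N,\qquad \mathcal P(M')=\mathbb N .$$
*In particular, their shortest Reeb periods differ. Moreover, $\mathcal L(M)\ne\mathcal L(M')$.*

*(b) The connected manifold $N_3$ has a nondegenerate Reeb orbit of period $1$. For each positive integer $n\equiv5\pmod 6$ there is a closed geodesic of length $\sqrt{4\pi n/3}$ spiraling around this orbit, and $W_{N_3}$ is smooth near that length. Hence the inclusion (1) can be strict.*

In the last section we twist $\Delta$ by a flat real line bundle, that is, by an Aharonov–Bohm flux $\pi$. The connected manifolds $N_3$ and $Q_3$ then become isospectral, although their Reeb periods differ (Theorem 6.1).

**Remark 1.1.** The manifolds in (a) are disconnected, and their metrics are not generic. We therefore neither prove nor disprove the conjecture for connected manifolds without flux, and we do not contradict the generic version in [C3]. The results show that a proof must use connectedness or some restriction on the metric. In particular, no formula that is additive over components and valid for all metrics can recover the periods.

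**Remark 1.2.** Apart from the eigenvalues of the base, each eigenvalue is a constant times a product $ma$. Here $m$ is the frequency along the Reeb flow and the odd integer $a$ labels the Landau level. The spectrum records only the product. For odd $m$, the contribution of the short Reeb orbits changes sign when $m$ and $a$ are exchanged, so it cancels. This is an instance of the classical symmetry of Eisenstein series of weight one, but the proof uses no modular forms.

## §2. The manifolds and their Reeb orbits

Let $\mathbb H=\mathbb C\times\mathbb R$, with coordinates $(z,t)$, $z=x+iy$, and product
$$(v,\tau)(z,t)=\left(v+z,\ \tau+t+\tfrac12\operatorname{Im}(\bar vz)\right).$$
The left-invariant fields
$$X=\partial_x-\tfrac y2\partial_t,\qquad Y=\partial_y+\tfrac x2\partial_t$$
are an orthonormal frame for $D$. With the appropriate orientation of $D$,
$$\alpha=dt+\tfrac12(y\,dx-x\,dy),\qquad R=\partial_t,\qquad \Delta=-X^2-Y^2,$$
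and the volume is $dx\,dy\,dt$.

For $|\zeta|=1$, the map
$$[v,\zeta,\tau]:(z,t)\mapsto\left(v+\zeta z,\ t+\tau+\tfrac12\operatorname{Im}(\bar v\zeta z)\right)$$
is a rotation followed by a left translation. It preserves $\alpha$ and $g$. These maps compose by the rule
$$[v,\zeta,\tau]\,[v',\zeta',\tau']=\left[v+\zeta v',\ \zeta\zeta',\ \tau+\tau'+\tfrac12\operatorname{Im}(\bar v\zeta v')\right].\tag{2}$$

Put $\omega=e^{2\pi i/3}$ and
$$\Lambda=(24\sqrt3)^{1/2}\,\mathbb Z[\omega],\qquad \Lambda'=2\sqrt3\,\mathbb Z[i].$$
These lattices have covolumes $36$ and $12$. So $\frac12\operatorname{Im}(\bar vv')\in6\mathbb Z$ whenever $v,v'$ both lie in $\Lambda$ or both lie in $\Lambda'$. For $T\in\{3,6\}$ define
$$G_T=\{[v,\omega^j,\tau]:\ v\in\Lambda,\ j\in\mathbb Z,\ \tau\in2j+T\mathbb Z\},$$
$$K_T=\{[v,1,\tau]:\ v\in\Lambda',\ \tau\in T\mathbb Z\}.$$
The class of $2j$ modulo $T$ depends only on $j$ modulo $3$. By (2), $G_T$ and $K_T$ are groups. They act properly discontinuously and cocompactly on $\mathbb H$. We set
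$$N_T=G_T\backslash\mathbb H,\qquad Q_T=K_T\backslash\mathbb H .$$

**Lemma 2.1.** *Let $\gamma=[v,\zeta,\tau]\in G_T$ with $\zeta=\omega^j\neq1$, and put $z_0=v/(1-\zeta)$. Conjugation by the left translation by $(z_0,0)$ takes $\gamma$ to $[0,\zeta,\tau_0]$, where*
$$\tau_0=\tau+\tfrac12|z_0|^2\operatorname{Im}\zeta\equiv2j\pmod T.\tag{3}$$

**Proof.** The point $z_0$ is the only fixed point of $z\mapsto v+\zeta z$. We have
$$\operatorname{Im}(\bar v\zeta z_0)=|z_0|^2\operatorname{Im}\big((1-\bar\zeta)\zeta\big)=|z_0|^2\operatorname{Im}\zeta .$$
Hence $\gamma(z_0,t)=(z_0,t+\tau_0)$, which gives the stated conjugate. Next, $|z_0|^2=|v|^2/3\in8\sqrt3\,\mathbb Z$ and $\operatorname{Im}\zeta=\pm\sqrt3/2$. Therefore $\tau_0-\tau\in6\mathbb Z$. ∎

The number $\tau_0$ in (3) is not divisible by $3$, so these elements have no fixed points in $\mathbb H$. Nontrivial left translations have none either. Thus $N_T$ and $Q_T$ are closed connected contact sub-Riemannian manifolds.

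The Reeb orbit through the image of $(z,t)$ has period $p>0$ exactly when some element of the group sends $(z,t)$ to $(z,t+p)$. An element with $\zeta=1$ can do this only if $v=0$, and then $p\in T\mathbb Z$. An element with $\zeta=\omega^{\pm1}$ gives $p\equiv\pm2\pmod T$, by (3). On $N_T$, all positive $p$ in these three classes occur at $z=0$. Consequently
$$\mathcal P(N_6)=2\mathbb N,\qquad \mathcal P(N_3)=\mathbb N,\qquad \mathcal P(Q_T)=T\mathbb N.\tag{4}$$
This gives the sets of periods in part (a) of the Theorem.

The orbit $z=0$ in $N_3$ is closed up by $[0,\omega^2,1]$. It has period $1$, and its Poincaré map is a rotation of order three. So it is nondegenerate.

## §3. The heat trace at a fixed frequency

Let $\Gamma$ be $G_T$ or $K_T$. Expand functions on $\Gamma\backslash\mathbb H$ in Fourier series in $t$. This splits $L^2$ into the spaces $\mathcal H_B$ of functions $f(z)e^{iBt}$, where $B\in(2\pi/T)\mathbb Z$ and
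$$f(v+\zeta z)=e^{-iB\left(\tau+\frac12\operatorname{Im}(\bar v\zeta z)\right)}f(z)\qquad\text{for all }[v,\zeta,\tau]\in\Gamma .\tag{5}$$
On $\mathcal H_B$, the sub-Laplacian acts as the magnetic Laplacian
$$L_B=-\left(\partial_x-\tfrac{iB}2y\right)^2-\left(\partial_y+\tfrac{iB}2x\right)^2 .$$
Complex conjugation shows that $B$ and $-B$ give the same spectrum. For $B=0$ we get the flat Laplacian on $\mathbb C/(\Lambda\rtimes\langle\omega\rangle)$ or on $\mathbb C/\Lambda'$. Its heat trace does not depend on $T$, and we denote it by $\Theta_N(s)$ or $\Theta_Q(s)$ respectively.

**Proposition 3.1.** *Let $B>0$ and $s>0$. On $Q_T$,*
$$\operatorname{Tr}\big(e^{-sL_B}|_{\mathcal H_B}\big)=\frac{3B}{\pi\sinh Bs}.\tag{6}$$
*On $N_T$,*
$$\operatorname{Tr}\big(e^{-sL_B}|_{\mathcal H_B}\big)=\frac{3B}{\pi\sinh Bs}+2\operatorname{Re}\frac{e^{-2iB}}{3\cosh Bs-i\sqrt3\sinh Bs}.\tag{7}$$

**Proof.** By Mehler's formula (see [AHS]), the kernel of $e^{-sL_B}$ on $\mathbb C$ is
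$$k(z,w)=h(z-w)\,e^{\frac{iB}2\operatorname{Im}(\bar zw)},\qquad h(z)=\frac{B}{4\pi\sinh Bs}\,e^{-\frac B4\coth(Bs)|z|^2}.$$
Let $F$ be a fundamental parallelogram for the lattice, $\Lambda$ or $\Lambda'$. Let $\nu$ be the number of rotation parts occurring in $\Gamma$, so $\nu=3$ for $G_T$ and $\nu=1$ for $K_T$.

We periodize $k$ over the lattice using (5), and compose with the orthogonal projection that averages over the $\nu$ rotations. The resulting operator on $L^2(F)$ is $e^{-sL_B}$ on $\mathcal H_B$ and zero on the orthogonal complement. Integrating its kernel over the diagonal gives
$$\operatorname{Tr}\big(e^{-sL_B}|_{\mathcal H_B}\big)=\frac1\nu\sum_{[v,\zeta,\tau]}\int_Fk(z,v+\zeta z)\,e^{-iB\left(\tau+\frac12\operatorname{Im}(\bar v\zeta z)\right)}dx\,dy.\tag{8}$$
The sum is over $\Gamma$ modulo the translations $t\mapsto t+T\mathbb Z$. It converges absolutely because $h$ is Gaussian.

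*Terms with $\zeta=1$.* The integrand is $h(v)e^{iB\operatorname{Im}(\bar zv)}$. Since $B\in(\pi/3)\mathbb Z$ and the covolume is divisible by $6$, the exponential is a character of the torus. It is nontrivial unless $v=0$. These terms therefore sum to $\nu^{-1}|F|\,h(0)$. In both cases $\nu^{-1}|F|=12$. This gives (6) and the first term of (7).

*Terms with $\zeta=\omega^j$, $j=\pm1$.* Let $z_0$ and $\tau_0$ be as in Lemma 2.1, and put $u=z-z_0$. Then $|z-(v+\zeta z)|^2=3|u|^2$. Substituting $v=(1-\zeta)z_0$, we also get
$$\operatorname{Im}\big(\bar z(v+\zeta z)\big)-\operatorname{Im}(\bar v\zeta z)=\big(|z|^2-2\operatorname{Re}(\bar zz_0)\big)\operatorname{Im}\zeta=\big(|u|^2-|z_0|^2\big)\operatorname{Im}\zeta .$$
So the integrand in (8) is
$$e^{-iB\tau_0}\,h(\sqrt3\,u)\,e^{\frac{iB}2|u|^2\operatorname{Im}\zeta}.$$
By (3), $e^{-iB\tau_0}=e^{-2ijB}$, which does not depend on $v$.

As $v$ runs over $\Lambda$, the point $z_0$ runs over $(1-\zeta)^{-1}\Lambda$. This lattice contains $\Lambda$ with index $|1-\zeta|^2=3$. Hence the sets $F-z_0$ cover the plane three times, and this cancels the factor $1/\nu$. The terms with this $\zeta$ sum to
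$$e^{-2ijB}\,\frac{B}{4\pi\sinh Bs}\cdot\frac{\pi}{\frac{3B}4\coth Bs-\frac{iB}2\operatorname{Im}\zeta}=\frac{e^{-2ijB}}{3\cosh Bs-ij\sqrt3\sinh Bs}.$$
Adding the cases $j=1$ and $j=-1$ gives the second term of (7). ∎

## §4. Comparison of the spectra

Write $B=\pi m/3$ and $q=e^{-\pi s/3}$, so that $e^{-Bs}=q^m$. For $T=6$ every $m\in\mathbb N$ occurs. For $T=3$ only even $m$ occur. Throughout this section, $a$ runs over the positive odd integers.

The right side of (6) equals
$$\frac m{\sinh Bs}=\sum_a2m\,q^{ma}.$$
For the second term of (7), we use $e^{-2iB}=\omega^{-m}$ and
$$3\cosh Bs-i\sqrt3\sinh Bs=\sqrt3\,e^{-i\pi/6}q^{-m}\big(1-\omega^2q^{2m}\big).$$
Expand the geometric series, and note that $e^{i\pi/6}\omega^{-1}=-i$. This gives
$$\frac{e^{-2iB}}{3\cosh Bs-i\sqrt3\sinh Bs}=\frac{e^{i\pi/6}}{\sqrt3}\sum_a\omega^{a-1-m}q^{ma}=\frac{-i}{\sqrt3}\sum_a\omega^{a-m}q^{ma}.$$
Twice the real part of this is $\sum_a\chi(a-m)q^{ma}$, where
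$$\chi(k)=\tfrac2{\sqrt3}\sin\tfrac{2\pi k}3 .$$
Thus $\chi(k)=0,1,-1$ for $k\equiv0,1,2\pmod3$, and $\chi$ is an odd function.

Let $Z_M(s)=\sum_je^{-s\lambda_j}$. Counting both signs of $B$, we have proved that
$$Z_{Q_T}(s)=\Theta_Q(s)+2\sum_{m\in(6/T)\mathbb N}\ \sum_a2m\,q^{ma},\tag{9}$$
$$Z_{N_T}(s)=\Theta_N(s)+2\sum_{m\in(6/T)\mathbb N}\ \sum_a\big(2m+\chi(a-m)\big)q^{ma}.\tag{10}$$
Subtracting the case $T=3$ from the case $T=6$ removes the base terms and all even $m$. Hence
$$\big(Z_{N_6}-Z_{N_3}\big)-\big(Z_{Q_6}-Z_{Q_3}\big)=2\sum_{m,a\ \mathrm{odd}}\chi(a-m)\,q^{ma}.$$
The last sum converges absolutely, and $m$ and $a$ now run over the same set. Exchanging them changes the sign of each term, so
$$\sum_{m,a\ \mathrm{odd}}\chi(a-m)\,q^{ma}=0.\tag{11}$$
Therefore, for all $s>0$,
$$Z_{N_6}(s)+Z_{Q_3}(s)=Z_{N_3}(s)+Z_{Q_6}(s).\tag{12}$$
A heat trace determines the eigenvalues and their multiplicities, so $M$ and $M'$ are isospectral. Together with (4), this proves part (a), except for the assertion about lengths.

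**Remark 4.1.** The cancellation takes place between different frequencies. For example, the eigenvalue $\pi$ comes from $(m,a)=(1,3)$ and $(3,1)$. For each sign of $B$, these pairs have multiplicities $1$ and $7$ on $N_6$, and $2$ and $6$ on $Q_6$. So the joint spectrum of $\Delta$ and $iR$ does distinguish $M$ from $M'$.

## §5. Closed geodesics and the wave trace

The unit speed geodesics of $\mathbb H$ are the horizontal lifts of lines and circles in $\mathbb C$, traversed at unit speed [Mo, Chapter 1]. Such a geodesic $c$ projects to a closed geodesic of length $\ell$ in $\Gamma\backslash\mathbb H$ exactly when there is $\gamma=[v,\zeta,\tau]\in\Gamma$ with
$$c(\sigma+\ell)=\gamma c(\sigma)\quad\text{for all }\sigma .$$

If $c$ lies over a line, then $\zeta=1$ and $\ell=|v|$. These lengths form a discrete set, and their squares are algebraic numbers.

Suppose that $c$ lies over a circle of radius $r$, and turns through the signed angle $\varphi$ in time $\ell$. Then $z\mapsto v+\zeta z$ fixes the center of the circle, and $\zeta=e^{i\varphi}$. After a left translation, we may assume that the center is $0$ and that $\gamma=[0,\zeta,\tau_0]$. Here $\tau_0$ is given by (3) if $\zeta\ne1$, and $\tau_0\in T\mathbb Z$ if $\zeta=1$.

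Along $c$ we have $dt=\frac12(x\,dy-y\,dx)$. So the closing condition is $\tau_0=r^2\varphi/2$, while $\ell=r|\varphi|$. Writing $\varphi=2\pi k/3$ with $k\in\mathbb Z$, we obtain
$$\ell^2=2\varphi\tau_0=\frac{4\pi}3\,k\tau_0,\qquad k\tau_0\in\mathbb N.\tag{13}$$
These lengths also form a discrete set.

Let $n$ be a positive integer with $n\equiv5\pmod6$, and put $\ell_n=\sqrt{4\pi n/3}$. Since $\pi$ is transcendental, no geodesic over a line has length $\ell_n$. On $N_6$, the integer $\tau_0$ is even, so $k\tau_0\ne n$. On $Q_3$ and $Q_6$, the integer $k$ is divisible by $3$, so again $k\tau_0\neq n$. Thus
$$\ell_n\notin\mathcal L(N_6)\cup\mathcal L(Q_3)\cup\mathcal L(Q_6),\tag{14}$$
and this union is a closed discrete set.

On $N_3$, take $\gamma=[0,\omega^2,1]$ and $k=n$. This is allowed because $n\equiv2\pmod3$. The circle about $0$ with $r^2=3/(\pi n)$ satisfies the closing condition, and gives a closed geodesic of length $\ell_n$. As $n\to\infty$, these geodesics spiral around the Reeb orbit of period $1$ found in §2, and converge to it. Hence $\ell_n\in\mathcal L(M')\setminus\mathcal L(M)$, which completes the proof of (a).

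Finally, isospectrality gives
$$W_{N_3}=W_{N_6}+W_{Q_3}-W_{Q_6}.$$
Apply Melrose's theorem (1) to each of the three connected manifolds on the right. By (14), each of their wave traces is smooth near $\ell_n$. So $W_{N_3}$ is smooth near $\ell_n$. This proves (b). ∎

## §6. Connected examples with an Aharonov–Bohm flux

The group $G_6$ has index two in $G_3$, and $K_6$ has index two in $K_3$. In both cases the quotient is generated by the translation $t\mapsto t+3$. The double covers
$$N_6\to N_3,\qquad Q_6\to Q_3$$
therefore define flat real line bundles over $N_3$ and $Q_3$. Their sections are the functions on the cover that satisfy
$$u(z,t+3)=-u(z,t).$$
Let $\Delta^\pi$ denote the sub-Laplacian acting on these sections. Locally it is just $\Delta$. As in the Aharonov–Bohm effect [AB], the magnetic field vanishes, but there is a flux $\pi$ around each regular Reeb orbit.

**Theorem 6.1.** *The operators $\Delta^\pi$ on the connected manifolds $N_3$ and $Q_3$ are isospectral. Their eigenvalues are the numbers $\pi n/3$ with $n$ positive and odd, and $\pi n/3$ has multiplicity $4\sum_{d\mid n}d$. However, $\mathcal P(N_3)=\mathbb N$ and $\mathcal P(Q_3)=3\mathbb N$.*

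**Proof.** A function $f(z)e^{i\pi mt/3}$ changes sign under $t\mapsto t+3$ exactly when $m$ is odd. So the two heat traces are the parts of (10) and (9), for $T=6$, in which $m$ is odd. By (11), both are equal to
$$4\sum_{m,a\ \mathrm{odd}}m\,q^{ma}=4\sum_{n\ \mathrm{odd}}\Big(\sum_{d\mid n}d\Big)e^{-\pi ns/3}.$$
The periods are given by (4). ∎

Every Reeb orbit of $Q_3$ has least period $3$, while $N_3$ also has orbits of least period $1$. So the spectrum of $\Delta^\pi$ does not even determine whether all Reeb orbits have the same least period.

## References

[AB] Y. Aharonov, D. Bohm, *Significance of electromagnetic potentials in the quantum theory*, Phys. Rev. 115 (1959), 485–491.

[AHS] J. Avron, I. Herbst, B. Simon, *Schrödinger operators with magnetic fields. I. General interactions*, Duke Math. J. 45 (1978), 847–883.

[B] E. Bellini, *Classification of K-contact forms and spectral invariants of their sub-Laplacians*, arXiv:2602.12809.

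[C1] Y. Colin de Verdière, *Periodic geodesics for contact sub-Riemannian 3D manifolds*, arXiv:2202.13743.

[C2] Y. Colin de Verdière, *A proof of a trace formula by Richard Melrose*, Adv. Nonlinear Stud. 23 (2023), 20220054.

[C3] Y. Colin de Verdière, *Classical and quantum mechanics on 3D contact manifolds*, arXiv:2409.12665.

[CHT1] Y. Colin de Verdière, L. Hillairet, E. Trélat, *Quantum ergodicity and quantum limits for sub-Riemannian Laplacians*, Séminaire Laurent Schwartz, EDP et applications (2014–2015), Exposé XX.

[CHT2] Y. Colin de Verdière, L. Hillairet, E. Trélat, *Spectral asymptotics for sub-Riemannian Laplacians, I: Quantum ergodicity and quantum limits in the 3-dimensional contact case*, Duke Math. J. 167 (2018), 109–174.

[DR] P. Doyle, J. P. Rossetti, *Isospectral hyperbolic surfaces have matching geodesics*, arXiv:math/0605765.

[F] G. B. Folland, *Compact Heisenberg manifolds as CR manifolds*, J. Geom. Anal. 14 (2004), 521–532.

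[M] R. B. Melrose, *The wave equation for a hypoelliptic operator with symplectic characteristics of codimension two*, J. Analyse Math. 44 (1984/85), 134–182.

[Mo] R. Montgomery, *A Tour of Subriemannian Geometries, Their Geodesics and Applications*, AMS, Providence (2002).

[S] Y. Suzuki, *The Folland–Stein spectrum of some Heisenberg Bieberbach manifolds*, arXiv:2402.15093.

[ST] Y. Suzuki, Y. Takeuchi, *Joint spectrum of the sub-Laplacian and the Reeb vector field on three-dimensional Heisenberg Bieberbach manifolds*, arXiv:2608.03265.
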